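# Nevanlinna's half-plane problem for entire functions: counterexamples and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an entire function that omits two values in the upper half-plane and is not of bounded type there. This answers a question of Eremenko, Kulikov and Sodin. We determine exactly which combinations of a growth bound and an enlargement of the half-plane force bounded type. In particular, Ostrovskii's growth condition and the Eremenko–Kulikov–Sodin condition are both sharp for entire functions. We also extend the Eremenko–Kulikov–Sodin theorem to all simply connected domains containing the half-plane.

## 1. Introduction

Write $z=x+iy$, $\mathbb H=\{y>0\}$, $D_r=\{|z|<r\}$, $\mathbb D=D_1$, and $\mathbb H(-m)=\{y>-m(x)\}$. A meromorphic function is of *bounded type* in $\mathbb H$ if it is a quotient of two bounded holomorphic functions there. We use the usual Nevanlinna characteristic $T(r,F)$ and maximum modulus $M(r,F)$. We put $\log^-t=\max(0,-\log t)$, with $\log^-0=\infty$.

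### Known results

Let $F$ be meromorphic in $\mathbb C$ and omit three values in $\mathbb H$. Nevanlinna [N1] proved that $F$ is of bounded type in $\mathbb H$ if it has finite order. Ostrovskii (1961; see [GO, Ch. VI, §2]) weakened this assumption to
$$\int_1^\infty \frac{\log^+T(r,F)}{r^2}\,dr<\infty. \tag{O}$$

Eremenko, Kulikov and Sodin [EKS] considered positive, even, continuous functions $m$ that do not increase on $[0,\infty)$. They proved that every function meromorphic in $\mathbb H(-m)$ and omitting three values there is of bounded type in $\mathbb H$ if and only if
$$\int_1^\infty \frac{\log^-m(t)}{t^2}\,dt<\infty. \tag{E}$$
Their counterexamples are defined only in $\mathbb H(-m)$.

He and Zhang [HZ] and Tang et al. [T] then constructed functions meromorphic in $\mathbb C$, with $F^{-1}\{0,1,\infty\}\subset\mathbb R$, that are not of bounded type in $\mathbb H$. In [T] the $a$-points violate the Blaschke condition for every $a\ne0,1,\infty$. Eremenko [Er] parametrized a class containing these examples.

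These results give no upper bound for the growth. Moreover, the examples are obtained by reflection, and this cannot produce an entire one: by Edrei's theorem [Ed], an entire function with real zeros and real $1$-points has order at most one. The revised version of [EKS] records the problem for entire functions as open.

### New results

**Theorem 1.** Let $m:\mathbb R\to[0,\infty)$ be even, continuous and non-increasing on $[0,\infty)$. Let $\Phi:[0,\infty)\to[1,\infty)$ be non-decreasing. Put
$$L(t)=\min\{\log^-m(t),\ \log\Phi(t)\},\qquad I(r)=\int_1^r\frac{L(t)}{t^2}\,dt .$$

(a) Suppose $I(\infty)<\infty$. If $F$ is meromorphic in $\mathbb C$, omits three values in $\mathbb H(-m)$, and satisfies $T(r,F)=O(r\Phi(r))$, then $F$ is of bounded type in $\mathbb H$.

(b) Suppose $I(\infty)=\infty$, and let $K\subset\mathbb C$ be a finite set with at least two points. Then there is an **entire** function $F$ such that:

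- $F$ omits $K$ on the closure of $\mathbb H(-m)$;
- $\log M(r,F)\le r\Phi(r)$ for all large $r$;
- for every $a\in\mathbb C\setminus K$ there is $c_a>0$ such that, for all large $r$,
$$\sum_{z\in\mathbb H\cap D_r,\ F(z)=a}\frac{\operatorname{Im}z}{1+|z|^2}\ \ge\ c_a\,I(10^{-7}r).$$

In particular, the $a$-points violate the Blaschke condition, and $F$ is not of bounded type in $\mathbb H$.

Taking $m\equiv0$ solves the problem for entire functions and shows that (O) is sharp. Taking $m>0$ and $\Phi=\max(1,1/m)$ replaces the counterexamples of [EKS] by entire functions of controlled growth.

Part (a) also applies in cases where (O) and (E) both fail for the given majorants. For example, let $r_k=2^{2^k}$. Let $\log^-m=r_k$ on $[r_k,r_{k+2})$ for even $k$, with the jumps smoothed, and let $\log\Phi=r_k$ on $[r_k,r_{k+2})$ for odd $k$.

The next theorem removes all assumptions on the shape of the domain.

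**Theorem 2.** Let $\Omega$ be a simply connected domain with $\mathbb H\subset\Omega\subsetneq\mathbb C$, and let $d(z)=\operatorname{dist}(z,\mathbb C\setminus\Omega)$.

(a) Every function meromorphic in $\Omega$ and omitting three values there is of bounded type in $\mathbb H$ if and only if
$$\int_{\mathbb R}\frac{\log^-d(x)}{1+x^2}\,dx<\infty. \tag{D}$$

(b) Let $\Omega=\mathbb H(-m)$, where $m$ is an arbitrary positive continuous function. If (D) fails, then for every finite $K\subset\mathbb C$ some entire function omits $K$ in $\Omega$ and is not of bounded type in $\mathbb H$.

For $m$ as in [EKS] we have $\min\{1,m(|x|+1)\}\le d(x)\le m(x)$, so (D) is equivalent to (E). For general $m$ it is not. If $m=1$ except for very narrow dips to the value $e^{-k}$, spaced $e^{-k}$ apart on $[k,k+1]$, then (E) holds and (D) fails.

Finally, we determine which omitted sets force bounded type.

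**Theorem 3.** Let $K\subset\mathbb C$ be closed. There is an entire function that omits $K$ in $\mathbb H$ and is not of bounded type there if and only if $K$ has logarithmic capacity zero.

The "only if" part is classical [N2, Ch. VI–VII]. The "if" part is new.

## 2. Standard facts

The letters $c,C$ denote positive constants, and $\lesssim$, $\simeq$ have their usual meaning.

**(F1) Bounded type.** Put
$$G(z)=\log\Big|\frac{z+i}{z-i}\Big|,\qquad F^\#=\frac{|F'|}{1+|F|^2},\qquad \mathcal T(F)=\iint_{\mathbb H}G\,(F^\#)^2\,dA .$$
Up to a constant factor, $\mathcal T(F)$ is the limit of the Ahlfors–Shimizu characteristic of $F$ transplanted to $\mathbb D$. Hence $F$ is of bounded type if and only if $\mathcal T(F)<\infty$ [N2, Ch. VI–VII]. By Fatou's lemma, $\mathcal T$ is lower semicontinuous under locally uniform convergence in $\mathbb H$. From $G=\frac12\log(1+4y/|z-i|^2)$ we get
$$G(z)\simeq\frac{y}{1+x^2}\quad(0<y\le\tfrac12),\qquad \iint_{y>1/2}\frac{G}{y^2}\,dA<\infty. \tag{1}$$

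**(F2) Normality.** If $F$ omits three values in a domain $\Omega\neq\mathbb C$, then $F^\#(z)\lesssim1/\operatorname{dist}(z,\mathbb C\setminus\Omega)$. This follows from the theorems of Montel and Marty. The idea of inserting this bound into the Ahlfors–Shimizu characteristic is taken from [EKS].

**(F3) The universal covering.** Let $K$ be finite with at least two points, and let $\Lambda:\mathbb D\to\mathbb C\setminus K$ be a universal covering. Schottky's theorem, applied to $\Lambda$ and to $1/(\Lambda-b)$ for $b\in K$, gives
$$|\Lambda(w)|+\frac1{\operatorname{dist}(\Lambda(w),K)}\le\exp\frac{C}{1-|w|}. \tag{2}$$

The surface $\mathbb C\setminus K$ has finite hyperbolic area. For a Fuchsian group of finite coarea, the number of points of an orbit in a hyperbolic disc of fixed centre and radius $s\to\infty$ is asymptotic to $ce^s$ (Selberg, Patterson [P]). Partial summation gives, for each $a\in\mathbb C\setminus K$ and all small $t>0$,
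$$\sum_{\Lambda(w)=a,\ \ t\le1-|w|\le1/4}(1-|w|)\ \ge\ c_a\log\frac1t . \tag{3}$$

**(F4) Lifting perturbations.** Let $\lambda:Y\to\mathbb C\setminus K$ be a holomorphic covering, where $K$ is closed and $Y$ is $\mathbb D$ or $\mathbb H$. Let $\psi:U\to Y$ be holomorphic with $\operatorname{dist}(\lambda\circ\psi,K)\ge\rho>0$. For $b\in H^\infty(U)$ with $\|b\|<\rho$, lifting the homotopy $\lambda\circ\psi+tb$, $0\le t\le1$, gives a holomorphic map $\psi_b:U\to Y$ with
$$\lambda\circ\psi_b=\lambda\circ\psi+b .$$
Apply the Schwarz–Pick lemma to the branch of $\lambda^{-1}$ on the disc of radius $\rho$ about $\lambda(\psi(z))$. It shows that the hyperbolic distance between $\psi_b(z)$ and $\psi_{b'}(z)$ is at most that between $b(z)/\rho$ and $b'(z)/\rho$ in $\mathbb D$. In particular, $|\psi_b-\psi|\le2\|b\|/\rho$ when $Y=\mathbb D$.

## 3. Proof of Theorem 1(a)

By (F2), $F^\#\lesssim1/y$ in $\mathbb H$. So by (1), the region $y>1/2$ makes a finite contribution to $\mathcal T(F)$. The region $|x|\le1$, $0<y\le1/2$ does too, since $F^\#$ is bounded there. It remains to consider
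$$\Pi_r=\{r\le|x|\le2r,\ 0<y\le\tfrac12\},\qquad r=1,2,4,\dots$$

The distance from $z\in\Pi_r$ to the complement of $\mathbb H(-m)$ is at least $\max\{y,\min(1,m(3r))\}$. So (F2) gives
$$\iint_{\Pi_r}y\,(F^\#)^2dA\lesssim r\,(1+\log^-m(3r)).$$

The growth assumption gives
$$\iint_{D_{3r}}(F^\#)^2dA\lesssim T(6r,F)+1\lesssim r\Phi(6r).$$
Use this bound for $y\le 1/(2\Phi(6r))$, and use $F^\#\lesssim1/y$ for larger $y$. Then
$$\iint_{\Pi_r}y\,(F^\#)^2dA\lesssim r\,(1+\log\Phi(6r)).$$

By (1) and the better of the two estimates, $\Pi_r$ contributes at most $C(1+L(6r))/r$ to $\mathcal T(F)$. Since $L$ is non-decreasing and $I(\infty)<\infty$, the sum over $r$ converges. ∎

## 4. One step of the construction

The function in Theorem 1(b) will be a series of entire functions of exponential type. Each term is negligible in $\mathbb H$ outside one thin box. In that box, it makes the lift of the partial sum wind rapidly near the unit circle.

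We make an affine change of the dependent variable so that $0\notin K$, and choose $\Lambda$ with $\Lambda(0)=0$. After a dilation, the disc $\{|u|\le4\}$ does not meet $K$, and the branch $\ell$ of $\Lambda^{-1}$ with $\ell(0)=0$ satisfies $|\ell|\le1/4$ on it. Then $|\ell'|\le1$ on $\overline{\mathbb D}$.

Write $f^*(\zeta)=\overline{f(\bar\zeta)}$, and put
$$\mu_p(t)=\frac{p+t}{1+\bar pt},\qquad \Psi(u,v,t)=\frac{\ell(u)+t}{1+\ell^*(v)t}.$$
Thus $\Psi(u,\bar u,t)=\mu_{\ell(u)}(t)$. On $\overline{\mathbb D}^3$ each first partial derivative of $\Psi$ has modulus at most $3$. For $|p|\le1/4$, the map $\mu_p$ is $2$-Lipschitz on $\overline{\mathbb D}$ and changes $1-|t|$ by a factor between $3/5$ and $5/3$. Consequently, for $N\ge60$,
$$|\Psi(u,v,t)|\le1-\frac1{10N}\quad\text{if}\quad |u|,|v|\le1,\ \ |v-\bar u|\le N^{-2},\ \ |t|\le1-\frac1{4N}. \tag{4}$$

**Lemma 4.** Let $N$ be a sufficiently large integer, depending only on $\Lambda$, and let $n=N^{10}$. Let $f$ be an entire function of $\zeta=\xi+i\eta$ with
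$$|f(\zeta)|\le e^{N(1+|\eta|)}\ \text{ in }\mathbb C,\qquad |f(\zeta)|\le1\ \text{ for }|\xi|\le101,\ |\eta|\le1/N .$$
Put $B=\{|\xi|<100,\ \eta<N^{-4}\}$ and $S=B\cap\{\eta>-N^{-12}\}$. Then there are an entire function $P$ and a holomorphic function $\psi$ on $S$ such that:

1. $|P(\zeta)|\le\exp(N^{15}(1+|\eta|))$ in $\mathbb C$.
2. $|P|\le e^{-N^2}$ on $\{\eta\ge-1\}\setminus B$.
3. $|\psi|\le1-\frac1{10N}$ and $|f+P-\Lambda\circ\psi|\le e^{-N^2}$ on $S$.
4. If $\xi_0\in[-\frac12,\frac12]$ and $p=\ell(f(\xi_0))$, then $|\psi(\zeta)-\mu_p(e^{4in\zeta})|\le7/N$ for $|\zeta-\xi_0|\le2/n$, $\eta\ge0$.

*Proof.* **Step 1: a localized exponential.** Let $\gamma(\zeta)=\kappa(\sin\zeta/\zeta)^{2n}$, where $\kappa$ is chosen so that $\int_{\mathbb R}\gamma=1$. Since $(\sin t/t)^{2n}\ge2/3$ for $|t|\le n^{-1/2}$, we have $\kappa\le\sqrt n$. Thus
$$|\gamma(\zeta)|\le\sqrt n\,e^{2n|\eta|}|\zeta|^{-2n}.$$
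Define
$$g(\zeta)=\int_{-10}^{10}\gamma(\zeta-t)\,dt,\qquad h(\zeta)=\Big(1-\frac1N\Big)e^{4in\zeta}g(\zeta).$$
The function $g$ has exponential type at most $2n$, and $0\le g\le1$ on $\mathbb R$. By the Phragmén–Lindelöf principle, $|g|\le e^{2n|\eta|}$. Hence
$$|h|\le(1-\tfrac1N)e^{-2n\eta}\quad(\eta\ge0),\qquad |h|\le(1-\tfrac1N)e^{6n|\eta|}\quad(\eta\le0). \tag{5}$$
In particular, $|h|\le1-\frac1{2N}$ on $S$.

For $|\xi|\ge100$ we have $|g|\le20\sqrt n\,90^{-2n}e^{2n|\eta|}\le e^{-8n+2n|\eta|}$. So $|h|\le e^{-2n}$ when $|\xi|\ge100$ and $|\eta|\le1$. Combining this with (5) for $\eta\ge N^{-4}$, we obtain
$$|h|\le\exp(-N^6(1+|\eta|))\quad\text{on }\{\eta\ge-1\}\setminus B. \tag{6}$$

By analytic continuation, $\int_{\mathbb R}\gamma(\zeta-t)\,dt=1$ for all complex $\zeta$. For $|\xi|,|\eta|\le1$ this gives $|1-g|\le2\sqrt n\,e^{2n}\int_9^\infty t^{-2n}dt\le1/N$. Therefore
$$|h(\zeta)-e^{4in\zeta}|\le2/N\qquad(|\xi|\le1,\ 0\le\eta\le1). \tag{7}$$

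**Step 2: a polynomial.** On the polydisc $|u|,|v|\le4$, $|t|\le1/2$ we have $|\Psi|\le6/7$. So $H(u,v,t)=\Lambda(\Psi(u,v,t))-u$ is holomorphic and bounded there. It vanishes for $t=0$. Thus
$$H=\sum_{\alpha,\beta\ge0,\ j\ge1}c_{\alpha\beta j}\,u^\alpha v^\beta t^j,\qquad |c_{\alpha\beta j}|\le C\,4^{-\alpha-\beta}2^j .$$
Let $q=N^4$, and let $Q$ be the sum of the terms with $\alpha,\beta,j\le q$. Then in $\mathbb C^3$,
$$|Q|\le C2^q\,|t|\,\max(1,|t|)^q\max(1,|u|,|v|)^{2q}. \tag{8}$$

We claim that
$$|Q-H|\le e^{-N^2}\quad\text{if}\quad |u|,|v|\le1,\ \ |v-\bar u|\le N^{-2},\ \ |t|\le1-\frac1{2N}. \tag{9}$$
Fix such $u,v$. By (4) and (2), $H(u,v,\cdot)$ is holomorphic and bounded by $e^{CN}$ on $|t|\le1-\frac1{4N}$. By Cauchy's estimates, on $|t|\le1-\frac1{2N}$ it differs from its Taylor polynomial of degree $q$ by at most
$$e^{CN}\sum_{j>q}\Big(1-\frac1{4N}\Big)^j\le4Ne^{CN-N^3/4}.$$
That Taylor polynomial differs from $Q$ by the terms with $j\le q$ and $\max(\alpha,\beta)>q$. Their total is at most $C2^q4^{-q}$. This proves (9).

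**Step 3: conclusion.** Put
$$P=Q(f,f^*,h)\ \text{ in }\mathbb C,\qquad \psi=\Psi(f,f^*,h)\ \text{ on }S.$$
By (8),
$$|P|\le e^{3N^5(1+|\eta|)}\,|h|\max(1,|h|)^q .$$
Now (5) gives assertion 1, and (6) gives assertion 2.

By Cauchy's estimate, $|f'|\le2N$ for $|\xi|\le100$, $|\eta|\le\frac1{2N}$. Hence on $S$,
$$|f^*(\zeta)-\overline{f(\zeta)}|=|f(\bar\zeta)-f(\zeta)|\le4N^{-3}\le N^{-2}.$$
So (4) and (9) apply to $(u,v,t)=(f,f^*,h)$ and give assertion 3.

In the situation of assertion 4, $f(\zeta)$ and $f^*(\zeta)$ are within $4N/n$ of $f(\xi_0)$ and $\overline{f(\xi_0)}$ respectively. By (7) and the bound on the derivatives of $\Psi$, the difference in question is at most $3(8N/n+2/N)\le7/N$. ∎

## 5. Proof of Theorem 1(b)

### Choice of scales

Put $\beta_j=100^{-j}L(10^{4j})$ for $j\ge0$. Since $L$ is non-decreasing,
$$I(10^{4J})\le10^4\sum_{j\le J}100^{-j}\beta_j .$$
Hence $(\beta_j)$ is unbounded. Call $i$ a *record* if $\beta_i\ge\max(1,\beta_0,\dots,\beta_i)$. For every $j$, either $\beta_j<1$, or $\beta_j\le\beta_i$ for some record $i\le j$. Therefore
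$$\sum_{j\le J}100^{-j}\beta_j\le2+2\sum_{\text{records }i\le J}100^{-i}\beta_i .$$

Discard finitely many records, and list the numbers $10^{4i}$ for the remaining records $i$ as $R_1<R_2<\cdots$. Then
$$R_{k+1}\ge10^4R_k,\qquad L(R_{k+1})\ge100L(R_k),\qquad L(R_k)\ge\sqrt{R_k},$$
and for large $r$,
$$\sum_{R_k\le r}\frac{L(R_k)}{R_k}\ge c\,I(10^{-4}r)-C. \tag{10}$$

Put $N_k=\lfloor e^{L(R_k)/20}\rfloor$ and $\varepsilon_k=e^{-N_k^2}$. By discarding enough records, we make $N_1$ as large as we need and ensure that $R_1\ge m(0)$ and
$$N_k\ge R_k^2,\qquad N_{k+1}\ge N_k^{100},\qquad m(R_k)\le N_k^{-20},\qquad \Phi(R_k)\ge N_k^{20}. \tag{11}$$
Also $\sum_{j\ge k}\varepsilon_j\le2\varepsilon_k\le1$.

### The series

Under the substitution $z=R_k(\zeta+102)$, the sets $B$ and $S$ of Lemma 4, with $N=N_k$, become
$$B_k=\{2R_k<x<202R_k,\ \ y<R_kN_k^{-4}\},\qquad S_k=B_k\cap\{y>-R_kN_k^{-12}\}.$$
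The sets $B_k$ are pairwise disjoint.

Start with $F_0=0$. Given $F_{k-1}$, apply Lemma 4 with $N=N_k$ to $f(\zeta)=F_{k-1}(R_k(\zeta+102))$. Denote the resulting functions of $z$ by $P_k$ and $\psi_k$, and put $F_k=F_{k-1}+P_k$. Then
$$|P_k|\le\exp(N_k^{15}(1+|y|))\ \text{ in }\mathbb C,\qquad |P_k|\le\varepsilon_k\ \text{ on }\{y\ge-R_k\}\setminus B_k. \tag{12}$$

We must check the hypotheses of the lemma. They are trivial for $k=1$. For $k\ge2$, the rectangle $|\xi|\le101$, $|\eta|\le1/N_k$ corresponds to a subset of $\{x\ge R_k,\ |y|\le1\}$. This set meets no $B_j$ with $j<k$, so $|f|\le\sum_{j<k}\varepsilon_j\le1$ on the rectangle. Moreover, by (11) and (12),
$$\log|f(\zeta)|\le\log k+N_{k-1}^{15}R_k(1+|\eta|)\le N_k(1+|\eta|).$$

By (12), $|P_k|\le\varepsilon_k$ on $\overline{D_{R_k}}$. Hence $F=\sum_kP_k$ is entire.

### Growth

For $R_k\le r<R_{k+1}$, (12) gives $M(r,F)\le1+k\exp(N_k^{15}(1+r))$. By (11),
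$$\log M(r,F)\le3N_k^{15}r\le3r\,\Phi(r)^{3/4}.$$
Since $\Phi(r)\to\infty$, the required bound holds for large $r$, also after undoing the affine normalization of Section 4.

### Omitted values

On $S_k$, assertion 3 of Lemma 4, together with (12) and (2), gives
$$|F-\Lambda\circ\psi_k|\le2e^{-N_k^2},\qquad \operatorname{dist}(\Lambda\circ\psi_k,K)\ge e^{-CN_k}.$$
By (F4), there is a holomorphic map $\tilde\psi_k:S_k\to\mathbb D$ with
$$F=\Lambda\circ\tilde\psi_k,\qquad |\tilde\psi_k-\psi_k|\le4e^{CN_k-N_k^2}\le1/N_k. \tag{13}$$
In particular, $F$ omits $K$ on $S_k$.

Now let $y\ge-m(x)$, so that $y\ge-R_1$. If $z$ lies in no $B_k$, then $|F(z)|\le\sum\varepsilon_k\le1$, and so $F(z)\notin K$. If $z\in B_k$, then $y\ge-m(R_k)\ge-N_k^{-20}$. Hence $z\in S_k$, and again $F(z)\notin K$.

### The $a$-points

Fix $a\notin K$ and a large $k$. We work in the variable $\zeta$ of step $k$ and omit the index $k$.

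For each integer $j$ such that $\xi_j=\pi j/n$ lies in $[-\frac12,\frac12]$, consider the box
$$\zeta=\xi_j+\frac s{4n},\qquad |\operatorname{Re}s|<2\pi,\quad 0<\operatorname{Im}s<2 .$$
There are at least $n/4$ such boxes. They are disjoint and lie in $S$. On the $j$-th box we have $e^{4in\zeta}=e^{is}$. With $p=\ell(f(\xi_j))$, assertion 4 of Lemma 4 and (13) give $|\tilde\psi-\mu_p(e^{is})|\le8/N$. Since $\mu_p^{-1}=\mu_{-p}$ is $2$-Lipschitz,
$$|\mu_{-p}\circ\tilde\psi-e^{is}|\le16/N. \tag{14}$$

Let $\Lambda(w)=a$ with $300/N\le1-|w|\le1/4$. Write $\mu_{-p}(w)=e^{is_0}$ with $|\operatorname{Re}s_0|\le\pi$, and put $\sigma=\operatorname{Im}s_0$. Then
$$\tfrac12(1-|w|)\le\sigma\le\log2 .$$
The closed disc $|s-s_0|\le\sigma/2$ lies in the box. On its boundary,
$$|e^{is}-e^{is_0}|\ge\sigma/8>16/N.$$
By (14) and Rouché's theorem, $\tilde\psi$ takes the value $w$ in this disc. This gives an $a$-point of $F$ with $\eta\ge(1-|w|)/(16n)$.

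Different pairs $(j,w)$ give different points. By (3), the sum of $\eta$ over these points is at least $c_a\log N_k$. In the variable $z$, these points satisfy $y=R_k\eta$ and $|z|<104R_k$. So they contribute at least $c_a'L(R_k)/R_k$ to the Blaschke sum.

Summing over the large $k$ with $104R_k\le r$, and using (10) and $I(\infty)=\infty$, gives the asserted estimate. ∎

## 6. Proof of Theorem 2(a)

Since $\mathbb C\setminus\Omega\subset\{y\le0\}$, we have $\max\{y,d(x)\}\le d(x+iy)\le y+d(x)$ for $y>0$. Hence
$$\log^-d(x)-2\le\int_0^{1/2}\frac{y\,dy}{d(x+iy)^2}\le\log^-d(x)+1. \tag{15}$$
By (1), condition (D) is therefore equivalent to $\iint_{\mathbb H}G\,d^{-2}dA<\infty$. Its sufficiency follows from (F1) and (F2).

For the converse, we average the first main theorem over the values, in the manner of Frostman and Ahlfors.

**Lemma 5.** Let $K$ be finite with at least two points. Let $\lambda:\mathbb H\to\mathbb C\setminus K$ be a universal covering, and let $\psi:\mathbb H\to\mathbb H$ be holomorphic. If $F=\lambda\circ\psi$ is of bounded type, then
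$$\iint_{\mathbb H}G\,\frac{|\psi'|^2}{(\operatorname{Im}\psi)^2}\,dA<\infty .$$

*Proof.* We may assume that $F$ is non-constant. Write $F=F_1/F_2$ with $|F_1|,|F_2|\le1$ and $F_2(i)\ne0$. For $a\ne F(i)$, Jensen's inequality applied to $F_1-aF_2$ gives
$$\sum_{F(z)=a}G(z)\le\log\frac{1+|a|}{|F_2(i)|\,|F(i)-a|}.$$
Integrate in $a$ against the hyperbolic area of $\mathbb C\setminus K$. Since $\lambda$ is a local isometry, the left side becomes the integral in the lemma. The right side is integrable, because the measure is finite and has bounded density near $F(i)$. ∎

Let $W:\Omega\to\mathbb H$ be a conformal map. By Koebe's theorem,
$$\frac{|W'|}{\operatorname{Im}W}\ge\frac1{2d}. \tag{16}$$
Take $K=\{0,1\}$. The function $\lambda\circ W$ omits $0,1,\infty$ in $\Omega$. If (D) fails, then by (16) and Lemma 5 it is not of bounded type in $\mathbb H$. ∎

## 7. Proofs of Theorems 2(b) and 3

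We treat two cases together:

- **Case A.** $\Omega=\mathbb H(-m)$ with $m$ positive and continuous, (D) fails, and $K$ is finite.
- **Case B.** $\Omega=\mathbb H$, and $K$ is closed and has capacity zero.

In both cases $\mathbb C\setminus K$ is connected. By adding two points, we may assume that $K$ has at least two isolated points. The deck group then contains a parabolic element. So there is a universal covering $\lambda:\mathbb H\to\mathbb C\setminus K$ with $\lambda(\tau+1)=\lambda(\tau)$. On every strip $c\le\operatorname{Im}\tau\le C$, the functions $\lambda'$, $\lambda''$ and $1/\operatorname{dist}(\lambda,K)$ are bounded.

Call a function on $\Omega$ *admissible* if it equals $\lambda\circ\phi$, where $\phi$ is holomorphic and $\operatorname{Im}\phi$ lies between two positive constants. For such a function, (F4) provides a closed ball $\mathcal B\subset H^\infty(\Omega)$ about $0$ and lifts $\phi_b$ of $\lambda\circ\phi+b$ with
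$$c\le\operatorname{Im}\phi_b\le C,\qquad \|\phi_b-\phi_{b'}\|_\infty\le C\|b-b'\|_\infty\qquad(b,b'\in\mathcal B). \tag{17}$$
In particular, uniformly small holomorphic perturbations of admissible functions are admissible.

Let $\mathcal E$ be the set of entire functions that are admissible on $\Omega$. It contains the constants in $\mathbb C\setminus K$.

**Lemma 6.** For every $f\in\mathcal E$ and $R,\varepsilon,\nu>0$, there is $\tilde f\in\mathcal E$ with $|\tilde f-f|<\varepsilon$ on $D_{R/2}$ and $\mathcal T(\tilde f)>\nu$.

This lemma implies both theorems. Let $\overline{\mathcal E}$ be the closure of $\mathcal E$ in the Fréchet space of entire functions. By (F1) and the lemma, each set $\{\mathcal T>\nu\}$ is open and dense in $\overline{\mathcal E}$. By Baire's theorem, some $F\in\overline{\mathcal E}$ has $\mathcal T(F)=\infty$. This $F$ is non-constant, so it omits $K$ in $\Omega$ by Hurwitz's theorem.

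*Proof of Lemma 6.* Write $f=\lambda\circ\phi$ on $\Omega$, and take $\mathcal B$ and $\phi_b$ as in (17). The constants below do not depend on the small parameter $\theta>0$.

**Step 1: push the lift to the boundary near infinity.** The domain $\Omega$ is a Jordan domain on the sphere. Choose a conformal map $W:\Omega\to\mathbb H$ whose boundary extension satisfies $W(\infty)=0$. Let $v_b\in L^\infty(\mathbb R)$ be the boundary function of $\operatorname{Im}\phi_b\circ W^{-1}$. For $0\le s\le1$ put
$$\omega_b(z)=\frac1\pi\int_{-\theta}^{\theta}\frac{v_b(t)\,dt}{t-W(z)},\qquad \psi_{b,s}=\phi_b-s\,\omega_b .$$
Then $\operatorname{Im}\psi_{b,s}\circ W^{-1}$ is the Poisson integral of $(1-s\mathbf 1_{(-\theta,\theta)})v_b$. So $\psi_{b,s}$ maps $\Omega$ into $\mathbb H$, and $\lambda\circ\psi_{b,s}$ is admissible for $s<1$.

On $\Omega\cap D_{2R}$, $|W|$ is bounded below. So for small $\theta$ we have there
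$$|\omega_b|\le C\theta,\qquad |\omega_b-\omega_{b'}|\le C\theta\|b-b'\|.$$
Put
$$\Delta_{b,s}=\lambda\circ\psi_{b,s}-\lambda\circ\phi_b=-s\,\omega_b\int_0^1\lambda'(\phi_b-ts\,\omega_b)\,dt .$$
By (17) and the bounds on $\lambda'$ and $\lambda''$, on $\Omega\cap D_{2R}$ we have
$$|\Delta_{b,s}|\le C\theta,\qquad |\Delta_{b,s}-\Delta_{b',s'}|\le C\theta\,(\|b-b'\|+|s-s'|). \tag{18}$$

**Step 2: glue to $f$.** We solve a nonlinear Cousin problem by contraction, as is customary in Oka theory. Fix a smooth function $\chi$ equal to $0$ on $D_R$ and to $1$ outside $D_{2R}$. Define
$$u_{b,s}(z)=\frac1\pi\iint_\Omega\frac{\Delta_{b,s}(\zeta)\,\bar\partial\chi(\zeta)}{z-\zeta}\,dA(\zeta),\qquad \mathcal A_s(b)=(\chi-1)\Delta_{b,s}-u_{b,s}.$$
The function $u_{b,s}$ is continuous in $\mathbb C$ and satisfies $\bar\partial u_{b,s}=\mathbf 1_\Omega\Delta_{b,s}\bar\partial\chi$. Hence $u_{b,s}$ is holomorphic in $D_R$, and $\mathcal A_s(b)$ is holomorphic in $\Omega$.

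The bounds (18) hold, with another constant, for $u_{b,s}$ on $\mathbb C$ and for $\mathcal A_s(b)$ on $\Omega$. So for small $\theta$, each $\mathcal A_s$ maps $\mathcal B$ into itself and is a $\frac12$-contraction. Its fixed point $b_s$ depends continuously on $s$. Put
$$f_s=\lambda\circ\psi_{b_s,s}=f+b_s+\Delta_{b_s,s}=f+\chi\Delta_{b_s,s}-u_{b_s,s}.$$
The last expression shows that $f_s$ extends holomorphically to $\Omega\cup D_R$, with $|f_s-f|\le C\theta$ on $D_R$. Fix $\theta$ so small that $C\theta<\varepsilon/2$. As $s\to1$, $f_s\to f_1$ locally uniformly in $\Omega$.

**Step 3: $\mathcal T(f_1)=\infty$.** Put $\psi=\psi_{b_1,1}$ and $V=\psi\circ W^{-1}$. The map $V:\mathbb H\to\mathbb H$ has imaginary part tending to zero on $(-\theta,\theta)$. By reflection, it extends holomorphically across this interval, and $V'(0)>0$.

In Case A, it follows that $|V'(w)|/\operatorname{Im}V(w)\ge1/(2\operatorname{Im}w)$ for $w\in\mathbb H$ near $0$. By (16),
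$$\frac{|\psi'(z)|}{\operatorname{Im}\psi(z)}\ge\frac1{4d(z)}\qquad\text{for all large }z\in\Omega .$$
Since $d$ is positive and continuous on $\mathbb R$, the integral in (D) diverges outside every bounded interval. By (1), (15) and Lemma 5, $\mathcal T(f_1)=\infty$.

In Case B, suppose that $f_1$ is of bounded type. Then it has a finite nontangential limit at almost every real $x$. For large $|x|$ this limit lies in $K$. Indeed, a path converging in $\mathbb C\setminus K$ lifts to a path converging in $\mathbb H$, whereas $\operatorname{Im}\psi(x+iy)\to0$ as $y\to0$. But by the Nevanlinna–Frostman theorem [N2, Ch. VII], a non-constant function of bounded type cannot have boundary values in a closed set of capacity zero on a set of positive measure. So again $\mathcal T(f_1)=\infty$.

**Step 4: approximate.** By lower semicontinuity, we can fix $s<1$ with $\mathcal T(f_s)>\nu$. For small $\delta>0$, the function $g(z)=f_s(z+i\delta)$ is admissible on $\Omega$ and holomorphic in a neighbourhood of $E=\overline\Omega\cup\overline{D_{R/2}}$. It also satisfies $\mathcal T(g)>\nu$, and $|g-f|<3\varepsilon/4$ on $D_{R/2}$.

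The set $E$ is the closed region above the graph of a continuous function. Hence $\widehat{\mathbb C}\setminus E$ is connected, and locally connected at $\infty$. For such a set, Arakelyan's theorem [Ga, Ch. IV] says that every function continuous on $E$ and holomorphic in its interior is a uniform limit on $E$ of entire functions.

Let $\tilde f$ be an entire function sufficiently close to $g$ on $E$. Then $|\tilde f-f|<\varepsilon$ on $D_{R/2}$. It is admissible by (17) applied to $g$, and $\mathcal T(\tilde f)>\nu$ by (F1). ∎
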